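\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\Re\undefined \let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\bO}{\mathcal O}
\newcommand{\UU}{\mathcal U_{\mathrm{2D}}}
\newcommand{\lD}{\ell_{\mathrm{2D}}}
\newcommand{\dbar}{\bar\partial}

\title{Orthogonal polynomials in the spherical ensemble:\\
a proof without Riemann--Hilbert analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Byun, Forrester, Kuijlaars and Lahiry found the strong asymptotics of the
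planar orthogonal polynomials for the weight
\[
\frac{|z-w|^{2NQ_1}}{(1+|z|^2)^{N(1+Q_0+Q_1)+1}},\qquad (Q_0,Q_1>0)
\]
in the pre-critical phase, by a Deift--Zhou steepest descent analysis. We
give a shorter, scalar proof of their theorem, on the same domain and with
the same error term. Outside the droplet the formula follows from an $L^2$
estimate, which also gives the norming constants. A dimension count shows
that the polynomials solve a second order differential equation with
coefficients of bounded degree. Gronwall's inequality then carries the formula
through the droplet up to the mother body. The coefficients of the equation
are never computed, and no analysis at the branch points is needed.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\subsection{The Coulomb gas and its planar orthogonal polynomials}

Place $N$ mobile unit charges on a sphere, together with two fixed charges of
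strengths $NQ_0$ and $NQ_1$. Project stereographically, so that the fixed
charges go to $\infty$ and to a point $w>0$. At inverse temperature $2$ the
gas is then the determinantal process in $\C$ with weight
\begin{equation}\label{weight}
\omega(z)=\frac{|z-w|^{2NQ_1}}{(1+|z|^2)^{NT+1}},\qquad T=1+Q_0+Q_1 .
\end{equation}
We write $\langle p,q\rangle=\int_\C p\,\overline q\,\omega\,dA$, where
$dA=dx\,dy$, and $\|\cdot\|$ for the associated norm. The correlation kernel
is built from the monic orthogonal polynomials $P_{n,N}$, $\deg P_{n,N}=n$,
and their squared norms $h_{n,N}=\|P_{n,N}\|^2$. These exist for $n<N(1+Q_0)$.
The gas has two phases \cite{BFL25}. We are concerned with the
\emph{pre-critical phase}
\begin{equation}\label{precrit}
w>\Big(2Q_0Q_1+Q_0+Q_1+2\sqrt{Q_0Q_1(1+Q_0)(1+Q_1)}\Big)^{-1/2},
\end{equation}
in which the droplet is simply connected.

For a wide class of weights, Hedenmalm and Wennman \cite{HW21} and Hedenmalm
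\cite{Hed24} expanded the orthogonal polynomials outside the droplet and in a
shrinking band around its boundary. The zeros typically lie deeper inside. Strong
asymptotics there have been obtained for particular weights by passing to
contour orthogonality and a matrix Riemann--Hilbert problem. This approach
goes back to Balogh, Bertola, Lee and McLaughlin \cite{BBLM15}; see also
\cite{LY23,KKL25,DMMS25}. Byun, Forrester, Kuijlaars and Lahiry \cite{BFKL25}
carried it out for \eqref{weight}, and theirs is the only earlier proof of
Theorem~\ref{thm:main} below that we know. It involves lenses, a global
parametrix, two Airy parametrices and a small norm problem. The norms require
in addition a comparison of determinants and an identity between two Robin
constants.

A second classical route to strong asymptotics starts from Laguerre's
differential equation for semiclassical orthogonal polynomials and applies the
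Liouville--Green method; see Nuttall \cite{Nu86} and Mart\'{\i}nez-Finkelshtein,
Rakhmanov and Suetin \cite{MRS12}. Its well known difficulty is that the
equation contains accessory parameters whose behaviour is not known in advance.

The point of this note is that the exterior asymptotics removes that
difficulty. If the asymptotic formula is known on one disc, then it nearly
solves the differential equation on that disc. The defect lies in a fixed
finite dimensional space of algebraic functions, so it is small everywhere.
After that, only a first order differential inequality is left to integrate.

\subsection{Statement of results}

Let $U^\mu(z)=-\int\log|z-s|\,d\mu(s)$, and let $\D$ be the unit disc. The
results are phrased in terms of the equilibrium measure $\nu_0$ and its
compact support $\Omega$, the droplet. These were determined in
\cite[\S2 and Prop.~2.7]{BFL25}, and we start from the same description as
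\cite[\S1.2]{BFKL25}. The probability measure $\nu_0$ has density
$\frac T\pi(1+|z|^2)^{-2}$ on $\Omega$, and for some real constant $\lD$,
\begin{equation}\label{frost}
\UU(z):=2U^{\nu_0}(z)-2Q_1\log|z-w|+T\log(1+|z|^2)+\lD
\begin{cases}=0,&z\in\Omega,\\ \ge0,&z\in\C\setminus\Omega.\end{cases}
\end{equation}
Under \eqref{precrit}, which we assume throughout, there is a conformal map of
$\D$ onto $\overline\C\setminus\Omega$ of the form
\begin{equation}\label{conf}
f(u)=\frac\rho u\,\frac{1-bu}{1-au},\qquad \rho>0,\quad 0<a<1,\quad a<b .
\end{equation}
Let $F_1$ be its inverse and $F_0=1/F_1$. The critical values of $f$ are
$z_{1,2}=\rho\big(2a-b\pm2i\sqrt{a(b-a)}\big)$. Put $c_0=\rho/a$ and
\begin{equation}\label{R0}
R_0(z)=Q_0^2\,\frac{(z-z_1)(z-z_2)(z-c_0)^2}{z^2(z-w)^2(z+1/w)^2}.
\end{equation}

Theorems \ref{thm:mb}, \ref{thm:main}, \ref{thm:zeros} and \ref{thm:norm} are
due to \cite{BFKL25}. The first describes the mother body.

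\begin{theorem}\label{thm:mb}
There is exactly one arc $\Gamma_0$ from $z_1$ to $z_2$ that crosses
$(-1/w,0)$ and along which $R_0(z)\,dz^2<0$. It lies in the interior of
$\Omega$. Take the branch $\sqrt{R_0(z)}\sim Q_0/z$ on $\C\setminus\Gamma_0$.
Then
\[
d\mu_0(s)=\frac1{2\pi i}\sqrt{R_0(s)}_+\,ds,\qquad s\in\Gamma_0,
\]
is a probability measure, and $U^{\mu_0}=U^{\nu_0}$ on $\C\setminus\Omega$.
\end{theorem}

In place of a Riemann--Hilbert problem we use the following soft fact.

\begin{proposition}\label{prop:ode}
Let $5\le n<N(1+Q_0)$. There are polynomials $A,B,C$ of degree at most $7$,
not all zero, such that
\begin{equation}\label{ode}
A\,P_{n,N}''+NB\,P_{n,N}'+N^2C\,P_{n,N}=0 .
\end{equation}
\end{proposition}

Continue $F_0$ analytically to $\C\setminus\Gamma_0$, and let
$g(z)=\int\log(z-s)\,d\mu_0(s)$. The main theorem is
\cite[Theorem~1.5]{BFKL25}.

\begin{theorem}\label{thm:main}
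Let $n,N\to\infty$ with $n-N=r_0$ a fixed real number. Then
\begin{equation}\label{main}
P_{n,N}(z)=E(z)\big(1+\bO(N^{-1})\big),\qquad
E:=(\rho F_0)^{r_0}\sqrt{\rho F_0'}\;e^{Ng},
\end{equation}
uniformly on compact subsets of $\overline\C\setminus\Gamma_0$. The branches
are fixed by $E(z)\sim z^n$ as $z\to\infty$.
\end{theorem}

In terms of $F_1$ the prefactor is $i(\rho/F_1)^{r_0}\sqrt{\rho F_1'}/F_1$,
which is how it is written in \cite{BFKL25}.

\begin{theorem}\label{thm:zeros}
In the same limit, the zeros of $P_{n,N}$ approach $\Gamma_0$, and their
normalised counting measures converge weakly to $\mu_0$.
\end{theorem}

\begin{theorem}\label{thm:norm}
In the same limit,
\begin{equation}\label{kappa}
h_{n,N}=\kappa\big(1+\bO(N^{-1})\big),\qquad
\kappa:=\pi\sqrt{\frac{2\pi}{NT}}\;\rho^{2r_0+1}e^{N\lD}.
\end{equation}
\end{theorem}

\begin{remark}
Apart from \eqref{frost}--\eqref{conf} and elementary analysis, the proofs use
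one quoted result, H\"ormander's $\dbar$-estimate \eqref{horm}. No lemma of
\cite{BFKL25} is used. Several ideas are borrowed, however.
\begin{enumerate}
\item The objects in Sections \ref{sec:schwarz} and \ref{sec:mb} are those of
\cite{BFKL25}, which builds on \cite{BBLM15,CK19}. So is the idea of locating
$\Gamma_0$ through the value of $\UU$ at $c_0$. Our arguments do not need the
global theory of quadratic differentials.
\item Formula \eqref{contour} is \cite[Lemma~4.1]{BFKL25}. We derive it from
polar coordinates instead of Stokes' theorem.
\item Section \ref{sec:ext} is a direct, leading order version of the method of
\cite{HW21,Hed24}. In particular, the division step \eqref{divide} comes from
\cite{Hed24}.
\item The paths in Lemma \ref{lem:paths} are the progressive paths of
Liouville--Green theory \cite{Ol74}.
\end{enumerate}
We have not seen the continuation argument of Section \ref{sec:cont} elsewhere.
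\end{remark}

\subsection{Overview of the rest of the paper}

Section \ref{sec:schwarz} computes the spherical Schwarz function, and
Section \ref{sec:mb} uses it to prove Theorem~\ref{thm:mb}. Proposition
\ref{prop:ode} is proved in Section \ref{sec:contour}. Section \ref{sec:asy}
first treats the exterior of the droplet, obtaining Theorem~\ref{thm:norm} on
the way, and then proves Theorems \ref{thm:main} and \ref{thm:zeros}.

\section{A meromorphic function on the double cover}\label{sec:schwarz}

The variable $\zeta=1/u$ uniformises the double cover of the $z$-sphere
branched at $z_1,z_2$. The covering map and its deck transformation are
\[
z=\psi(\zeta):=f(1/\zeta)=\rho\,\frac{\zeta(\zeta-b)}{\zeta-a},\qquad
\tau(\zeta)=a\,\frac{\zeta-b}{\zeta-a}.
\]
Indeed $\tau$ is an involution and $\psi(\zeta)=(\rho/a)\,\zeta\,\tau(\zeta)$.
The map $\psi$ increases from $-\infty$ to $\infty$ on each of $(-\infty,a)$
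and $(a,\infty)$. Its critical points $a\pm i\sqrt{a(b-a)}$ are the fixed
points of $\tau$.

\begin{lemma}\label{lem:tau}
We have $ab<1$, and $\tau$ maps $\{|\zeta|\ge1\}$ into $\D$. Consequently
$\partial\Omega$ is an analytic Jordan curve, and $z_1,z_2\in\Omega$.
\end{lemma}

\begin{proof}
The critical points have modulus $\sqrt{ab}$, so $ab\le1$ by \eqref{conf}. If
$ab=1$, then $\tau$ exchanges the two sides of the unit circle. Then $\Omega$
is contained in the image of that circle and has zero area, which is absurd. So
$ab<1$. The image of $\{|\zeta|\ge1\}$ under $\tau$ is the disc with diameter
$\big[\frac{a-ab}{1-a},\frac{a+ab}{1+a}\big]\subset(-1,1)$. Hence $\psi$ is
injective on a neighbourhood of $\{|\zeta|\ge1\}$. The only preimage of $z_j$
is a critical point, and it lies in $\D$.
\end{proof}

\subsection{The spherical Schwarz function}

Following \cite{CK19,BFKL25}, up to the factor $T$, we set
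\[
S(\zeta)=\frac{Tf(\zeta)}{1+f(\zeta)\psi(\zeta)} .
\]
For $z=\psi(\zeta)$ we have
\begin{equation}\label{grad}
\frac{T\bar z}{1+|z|^2}-S(\zeta)
=\frac{T\,(\bar z-f(\zeta))}{(1+|z|^2)(1+zf(\zeta))},
\end{equation}
and this vanishes for $|\zeta|=1$. The function $\UU$ is $C^1$ away from $w$
and is minimal on $\Omega$, so $\partial\,\UU=0$ on $\partial\Omega$.
Therefore the identity
\begin{equation}\label{cauchy}
S(\zeta)=\int\frac{d\nu_0(s)}{z-s}+\frac{Q_1}{z-w},\qquad z=\psi(\zeta),
\end{equation}
holds for $|\zeta|=1$, and by analyticity for $|\zeta|\ge1$.

Note that $w\notin\Omega$, since $\UU(w)=+\infty$. Let $v=F_0(w)$. As $v$ is
real, $|v|>1$ and $\psi(v)>0$, we have $v>\max(1,b)$. By \eqref{cauchy}, $S$
has a pole at $v$, which forces $\psi(1/v)=f(v)=-1/w$. Thus
\[
0<a<1/v<b<v .
\]
The function $1+f\psi$ is invariant under $\zeta\mapsto1/\zeta$. It has simple
poles at $a^{\pm1}$ and no others, so its zeros are $v^{\pm1}$.

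\begin{lemma}\label{lem:G}
For a suitable choice of the constant, the function
\begin{equation}\label{G}
G(\zeta)=Q_1\log|\zeta-v|+(1+Q_0)\log|\zeta-1/v|+(1+Q_1)\log|\zeta|
-T\log|\zeta-a|+\mathrm{const}
\end{equation}
satisfies $dG=\Re(S\,d\psi)$ and
\begin{align}
\UU(\psi(\zeta))&=T\log(1+|\psi(\zeta)|^2)-2G(\zeta),\qquad|\zeta|\ge1,
\label{UG}\\
G(\zeta)+G(1/\zeta)&=T\log|1+f(\zeta)\psi(\zeta)|. \label{Gsym}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{cauchy}, the poles of $S\,d\psi$ in $|\zeta|\ge1$ are simple and lie
at $v$ and $\infty$, with residues $Q_1$ and $-(1+Q_1)$. The sum of $S\,d\psi$
and its pullback under $\zeta\mapsto1/\zeta$ is $T\,d\log(1+f\psi)$. So its
poles in $\D$ are simple and lie at $1/v$, $0$, $a$, with residues $T-Q_1$,
$1+Q_1$, $-T$. This gives $dG=\Re(S\,d\psi)$, and shows that \eqref{UG} and
\eqref{Gsym} hold up to constants. Normalise $G$ by \eqref{UG}. Then
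\eqref{Gsym} holds at $\zeta=1$, where $\UU(\psi(1))=0$, and hence everywhere.
\end{proof}

\subsection{The spectral curve and its node}

The equation $\zeta\,\tau(\zeta)=1$ reads $\zeta+1/\zeta=b+1/a$. Since
$b+1/a>2$, its roots are $\zeta_0^{\pm1}$ with $\zeta_0>1$. Both $\psi$ and $f$
take the value $\rho/a=c_0$ at both roots. In particular $c_0\notin\Omega$.

\begin{lemma}\label{lem:curve}
We have $\big(S(\tau(\zeta))-S(\zeta)\big)^2=R_0(\psi(\zeta))$.
\end{lemma}

\begin{proof}
The left side is invariant under $\tau$, so it is a rational function of $z$.
By its definition, $S$ is finite at the critical points of $\psi$, which are
not real. By Lemma~\ref{lem:G}, the rational function therefore has double
poles at $0,w,-1/w$ and no others, and behaves like $(T-1-Q_1)^2z^{-2}$ at
infinity. So it has four finite zeros. It vanishes at $z_1$ and $z_2$. It also
vanishes at $c_0$, to even order because it is a square near that point.
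\end{proof}

\begin{lemma}\label{lem:node}
If \eqref{grad} vanishes at a point with $z\in\C$, then $|\zeta|=1$ or
$z=c_0$. Moreover $\UU(c_0)>0$.
\end{lemma}

\begin{proof}
If \eqref{grad} vanishes, then $\psi(1/\zeta)=\psi(\bar\zeta)$. So either
$|\zeta|=1$ or $1/\zeta=\tau(\bar\zeta)$. The latter means
$a\zeta(\bar\zeta-b)=\bar\zeta-a$. Its imaginary part gives
$(1-ab)\Im\zeta=0$, and thus $\zeta=\zeta_0^{\pm1}$.

Near $c_0$, \eqref{UG} and \eqref{grad} give
$\partial\,\UU=k(z)\big(\bar z-f(F_0(z))\big)$ with $k$ smooth and $k(c_0)>0$.
Hence
\[
\partial\dbar\,\UU(c_0)=k(c_0),\qquad
\partial^2\UU(c_0)=-k(c_0)\,f'(\zeta_0)/\psi'(\zeta_0).
\]
Now $\psi=f\circ(1/\tau)$, and $1/\tau$ fixes $\zeta_0$ and maps
$\{|\zeta|\ge1\}$ into its interior. By the Schwarz lemma,
$|\psi'(\zeta_0)|<|f'(\zeta_0)|$. So the Hessian of $\UU$ at $c_0$ is
indefinite. As $\UU\ge0$ everywhere, $\UU(c_0)$ cannot be zero.
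\end{proof}

\section{The mother body}\label{sec:mb}

\subsection{The critical trajectories}

Put $H=G\circ\tau-G$. Since $H\circ\tau=-H$, the modulus $|H|$ is a function of
$z$. Let $Z\subset\C$ be its zero set. By Lemma~\ref{lem:curve}, locally
$dH=\Re(\pm\sqrt{R_0}\,dz)$.

\begin{lemma}\label{lem:theta}
The set $Z$ consists of three arcs $\Gamma_-,\Gamma_0,\Gamma_+$ from $z_1$ to
$z_2$, disjoint except for their endpoints. Each crosses the real line once,
and the crossing points satisfy $x_-<-1/w<x_0<0<x_+<w$.
\end{lemma}

\begin{proof}
Parametrise the real $z$-axis by $\zeta\in(a,\infty)$. From \eqref{G} we read
off the singularities of $H$:
\[
\begin{array}{c|ccccc}
\zeta&a&1/v&b&v&\infty\\ \hline
z&-\infty&-1/w&0&w&\infty\\
H&-\infty&+\infty&-\infty&+\infty&+\infty
\end{array}
\]
By \eqref{R0}, the only critical point of $H$ in $(a,\infty)$ is $\zeta_0$. It
must be the minimum point of $H$ on $(v,\infty)$, and by \eqref{Gsym},
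\eqref{UG} and Lemma~\ref{lem:node},
\[
H(\zeta_0)=G(1/\zeta_0)-G(\zeta_0)=T\log(1+c_0^2)-2G(\zeta_0)=\UU(c_0)>0 .
\]
So $H$ has one simple zero in each of the first three intervals and none in the
fourth.

The set $Z$ is compact and avoids $0,w,-1/w,c_0$. It is therefore a smooth
curve except at $z_1$ and $z_2$, where $|H|=|\Re\int_{z_j}^z\sqrt{R_0}|$ and
three arcs meet. Its part in the closed upper half-plane is thus a finite graph
with one vertex of degree three and three endpoints $x_-,x_0,x_+$. The graph
has no cycle, because $|H|$ is subharmonic in the upper half-plane and does not
vanish on an open set. So it consists of three arcs joining $z_1$ to
$x_-,x_0,x_+$. Reflection in the real line completes the proof.
\end{proof}

From now on $F_0$ denotes the branch of $\psi^{-1}$ on $\C\setminus\Gamma_0$
with $F_0(z)\sim z/\rho$. Lemma~\ref{lem:W} will show that it extends the
exterior conformal map. It sends $(x_0,\infty)$ into $(a,\infty)$ and
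$(-\infty,x_0)$ into $(-\infty,a)$. Hence it omits $0$, $a$ and $1/v$. Put
\[
\mathcal U_0=H\circ F_0,\qquad\text{so that}\qquad
d\,\mathcal U_0=\Re\big(\sqrt{R_0}\,dz\big),\quad
\sqrt{R_0}=S\circ\tau\circ F_0-S\circ F_0 .
\]
Then $\mathcal U_0=-\infty$ at $-1/w$ and $0$, while $\mathcal U_0=+\infty$ at
$w$ and $\infty$. Let $D_\pm$ be the Jordan domain bounded by
$\Gamma_0\cup\Gamma_\pm$, so that $-1/w\in D_-$ and $0\in D_+$. Then
$\mathcal U_0<0$ in $D_\pm$, in particular on both sides of $\Gamma_0$, and
$\mathcal U_0>0$ in the unbounded component of $\C\setminus Z$.

\subsection{Proof of Theorem \ref{thm:mb}}

An arc issuing from $z_1$ with $R_0\,dz^2<0$ lies in $Z$, so the first
assertion follows from Lemma~\ref{lem:theta}. The function
$S(F_0(z))-Q_1/(z-w)$ is holomorphic in $\C\setminus\Gamma_0$, is bounded, and
behaves like $1/z$ at infinity. The two boundary values of $F_0$ on $\Gamma_0$
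are exchanged by $\tau$. Cauchy's formula therefore gives
\begin{equation}\label{gprime}
g'(z)=\int\frac{d\mu_0(s)}{z-s}=S(F_0(z))-\frac{Q_1}{z-w},\qquad
z\in\C\setminus\Gamma_0 .
\end{equation}
Thus $\mu_0$ has mass $1$. Its density is real and has no zero between the
endpoints, so it is positive. By \eqref{cauchy}, $U^{\mu_0}=U^{\nu_0}$ near
infinity. It follows from \eqref{UG} and analytic continuation that
\begin{equation}\label{W}
\begin{aligned}
\mathcal W(z)&:=2U^{\mu_0}(z)-2Q_1\log|z-w|+T\log(1+|z|^2)+\lD\\
&\phantom{:}=T\log(1+|z|^2)-2G(F_0(z)).
\end{aligned}
\end{equation}
On $\Gamma_0$ either boundary value of $F_0$ may be used here. The next lemma
finishes the proof, since it allows us to continue $U^{\mu_0}=U^{\nu_0}$ to all
of $\C\setminus\Omega$.

\begin{lemma}\label{lem:W}
The arc $\Gamma_0$ lies in the interior of $\Omega$. The function $\mathcal W$
vanishes on $\partial\Omega$ and is positive elsewhere.
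\end{lemma}

\begin{proof}
Since $\mathcal W\to+\infty$ at $w$ and $\infty$, it attains its minimum. Let
$p$ be any minimum point, and suppose that $p\in\Gamma_0$. If $p\ne z_1,z_2$,
then $\mathcal U_0\le0$ near $p$, so $\mathcal W$ is locally the smaller of the
two smooth branches of $T\log(1+|z|^2)-2G$. These agree at $p$, so both have a
local minimum there. If $p=z_j$, then $\mathcal W$ is differentiable at $p$. In
either case \eqref{grad} vanishes at every preimage of $p$. By
Lemma~\ref{lem:node}, some $\zeta$ and $\tau(\zeta)$ both lie on the unit
circle, contrary to Lemma~\ref{lem:tau}.

So $p\notin\Gamma_0$, and Lemma~\ref{lem:node} gives $|F_0(p)|=1$ or $p=c_0$.
By \eqref{UG}, $\mathcal W(p)=0$ in the first case and $\mathcal W(p)>0$ in the
second. Hence $\mathcal W\ge0$, and every zero of $\mathcal W$ lies in
$\partial\Omega\setminus\Gamma_0$. A point of $\partial\Omega\cap\Gamma_0$
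would be a zero by \eqref{UG}, so there is none. As $z_1\in\Omega$, the arc
$\Gamma_0$ lies in the interior of $\Omega$. Then $F_0$ is the exterior
conformal map on $\C\setminus\Omega$, and $\mathcal W=\UU=0$ on
$\partial\Omega$.
\end{proof}

\subsection{Descending paths}

\begin{lemma}\label{lem:paths}
Let $\Sigma$ be a finite set containing $0,w,-1/w$, and let
$z\in\Omega\setminus(\Gamma_0\cup\Sigma)$. There are $c>0$ and a piecewise
$C^1$ path $\gamma:[0,1]\to\C\setminus(\Gamma_0\cup\Sigma)$ such that
\[
\gamma(0)\notin\Omega,\qquad\gamma(1)=z,\qquad
\frac d{ds}\,\mathcal U_0(\gamma(s))\le-c .
\]
\end{lemma}

\begin{proof}
We construct the path backwards, avoiding at first only $0,w,-1/w$. If
$\mathcal U_0(z)\ge0$, follow the gradient of $\mathcal U_0$ from $z$. For
$\varepsilon>0$, the compact set $\Omega\cap\{\mathcal U_0\ge\varepsilon\}$
contains no zero or pole of $R_0$ and misses $\Gamma_0$. On it, $\mathcal U_0$
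is bounded and its gradient is bounded away from zero. So the path leaves
$\Omega$ in finite time.

Now let $z\in D_\pm$. In $D_\pm$ the function $\mathcal U_0$ is a positive
multiple of $\log|\xi|$, where $\xi:D_\pm\to\D$ is a Riemann map vanishing at
the pole. The map $\xi$ extends conformally across the analytic arc
$\Gamma_\pm$ at $x_\pm$. Go from $z$ to $x_\pm$ along a straight segment in the
variable $\log\xi$, and continue as before if $x_\pm\in\Omega$.

Finally, replace $\gamma(s)$ by $\gamma(s)+(1-s)\varepsilon$ with
$\varepsilon\in\C$ small. The stated properties persist with a smaller $c$, and
for almost every $\varepsilon$ the new path misses $\Sigma$.
\end{proof}

\section{Contour orthogonality and the differential equation}\label{sec:contour}

Let $\alpha=NQ_1$, $\beta=N(1+Q_0)$ and $n<\beta$. Let $\Gamma$ be the
positively oriented circle with centre $w/2$ passing through $-1/(2w)$. Both
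$1+wz$ and $z/(z-w)$ have positive real part on $\Gamma$. With principal
branches, put
\[
\sigma(z)=(1-w/z)^\alpha(1+wz)^{-\beta},\qquad
\Lambda_k(p)=\oint_\Gamma p(z)\,\sigma(z)\,z^{-k-1}\,dz .
\]

\begin{lemma}\label{lem:contour}
A polynomial $p$ of degree at most $n$ is orthogonal to all polynomials of
degree less than $n$ if and only if $\Lambda_k(p)=0$ for $0\le k<n$.
\end{lemma}

\begin{proof}
Let $0\le k<n$. On the circle $|z-w|^2=x$ we have $\bar z=w+x/(z-w)$. Polar
coordinates around $w$ therefore give
\[
\langle p,(z-w)^k\rangle=\frac1{2i}\int_0^\infty x^{\alpha+k}
\oint_{|z-w|^2=x}\Big(1+wz+\frac{xz}{z-w}\Big)^{-\alpha-\beta-1}
\frac{p(z)\,dz}{(z-w)^{k+1}}\,dx .
\]
The bracket lies in $(-\infty,0]$ exactly when $(s+wz)(z-w)+xz=0$ for some
$s\ge1$. This quadratic has one root in $(0,w)$ and one in $(-\infty,-1/w)$.
The roots depend continuously on $s$, and tend to $w$ and $-\infty$ as
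$s\to\infty$. So the integrand is holomorphic off two intervals: one in $(0,w]$
that contains $w$, and an unbounded one in $(-\infty,-1/w)$. The bracket is
positive on the circle, which therefore encloses the first interval and not the
second. Hence the circle may be replaced by $\Gamma$. Integrating first in $x$,
by Euler's beta integral, we get
\begin{equation}\label{contour}
\langle p,(z-w)^k\rangle=\frac{\mathrm B(\alpha+k+1,\beta-k)}{2i}
\oint_\Gamma p(z)\,\sigma(z)\Big(w+\frac1z\Big)^k\,\frac{dz}z .
\end{equation}
The functions $(w+1/z)^k$, $0\le k<n$, have the same span as $z^{-k}$,
$0\le k<n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ode}]
By Lemma~\ref{lem:contour}, no nonzero polynomial of degree less than $n$ is
annihilated by all of $\Lambda_0,\dots,\Lambda_{n-1}$. So these functionals are
linearly independent on such polynomials, and for $0\le m\le n$ the space
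\[
V_m=\{p:\ \deg p\le n+m,\quad\Lambda_k(p)=0\ \text{ for }m\le k<n\}
\]
has dimension $2m+1$. We have $P_{n,N}\in V_0$, $V_m\subset V_{m+1}$ and
$zV_m\subset V_{m+1}$. Define
\[
Lp=\sigma^{-1}\big(z(z-w)(1+wz)\,\sigma p\big)' .
\]
This is a first order operator with polynomial coefficients, and it raises
degrees by at most $2$. Integration by parts gives
$\Lambda_k(Lp)=(k+1)\Lambda_k\big((z-w)(1+wz)p\big)$, so that
$LV_m\subset V_{m+2}$.

Thus the twelve polynomials $z^iL^jP_{n,N}$ with $i+2j\le5$ lie in the
eleven-dimensional space $V_5$. A nontrivial linear relation among them has the
form \eqref{ode}. Its coefficients have degree at most $7$, and they do not all
vanish because $L^j$ has order exactly $j$.
\end{proof}

\section{Asymptotic analysis}\label{sec:asy}

We write $P=P_{n,N}$ and take $N$ large. The letters $c,M$ denote positive
constants independent of $N$. Since $\overline\C\setminus\Gamma_0$ is simply
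connected, the function
\[
E=(\rho F_0)^n\sqrt{\rho F_0'}\,\exp\big(N(g-\log\rho F_0)\big)
\]
is holomorphic and has no zeros in $\C\setminus\Gamma_0$. By \eqref{W},
\begin{equation}\label{Eomega}
|E|^2\omega=\rho^{2r_0+1}e^{N\lD}\,J\,e^{-N\mathcal W},\qquad
J:=\frac{|F_0|^{2r_0}|F_0'|}{1+|z|^2}.
\end{equation}

\subsection{Outside the droplet, and proof of Theorem \ref{thm:norm}}
\label{sec:ext}

On $\partial\Omega$, both $\mathcal W$ and its gradient vanish, and
$\partial\dbar\mathcal W=T(1+|z|^2)^{-2}$. So $\mathcal W=t^2$ near
$\partial\Omega$, where $t$ is smooth and positive outside $\Omega$, and
$|\dbar t|=\sqrt{T/2}\,(1+|z|^2)^{-1}$ on $\partial\Omega$. There $\dbar t$ and
$\overline{F_0'/F_0}$ both point along the outer normal, so
$(F_0'/F_0)\,\dbar t=\sqrt{T/2}\,J$. Since $\dbar\mathcal W=2t\,\dbar t$, we
conclude that
\begin{equation}\label{divide}
J=\sqrt{\frac2T}\,\frac{F_0'}{F_0}\,\dbar t+J_1\,\dbar\mathcal W
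\end{equation}
with $J_1$ smooth, on a thin collar $\{|t|<\delta\}$ around $\partial\Omega$
whose closure avoids $\Gamma_0$ and $w$.

Fix a smooth function $\theta=\theta(t)$ with compact support in the collar and
equal to $1$ near $\partial\Omega$. Let $\chi=\theta$ on $\Omega$ and $\chi=1$
outside $\Omega$. On the supports of $\chi-\theta$ and $\dbar\chi$ we have
$\mathcal W\ge c\log(2+|z|)$, by Lemma~\ref{lem:W} and since
$\mathcal W\sim2Q_0\log|z|$ at infinity. Thus \eqref{Eomega} gives
\begin{equation}\label{tails}
\|(\chi-\theta)E\|+\|E\,\dbar\chi\|\le Me^{-cN}\sqrt\kappa,\qquad
\int_{|t|<\delta}|E|^2\omega\,dA\le M\kappa .
\end{equation}

\begin{lemma}\label{lem:repr}
For every polynomial $q=q_nz^n+\cdots$ of degree at most $n$,
\[
\langle q,\chi E\rangle=\kappa\,q_n\big(1+\bO(e^{-cN})\big)
+\bO\big(N^{-1}\sqrt\kappa\,\|q\|\big),
\]
with constants independent of $q$.
\end{lemma}

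\begin{proof}
By \eqref{tails} we may replace $\chi$ by $\theta$. The function $k=q/E$ is
holomorphic in $\overline\C\setminus\Gamma_0$, with $k(\infty)=q_n$, and
\[
\langle q,\theta E\rangle
=\rho^{2r_0+1}e^{N\lD}\int k\,\theta J\,e^{-N\mathcal W}dA .
\]
Insert \eqref{divide}. In the first term we use
$\dbar t\,dA=\frac1{2i}\,dt\wedge dz$ and apply Cauchy's theorem on each level
curve of $t$:
\[
\int k\,\theta\,\frac{F_0'}{F_0}\,e^{-Nt^2}\,\dbar t\,dA
=\pi q_n\int\theta(t)e^{-Nt^2}dt
=\pi q_n\sqrt{\frac\pi N}\,\big(1+\bO(e^{-cN})\big).
\]
This gives the main term. In the second term we integrate by parts:
\[
\int k\,\theta J_1\,e^{-N\mathcal W}\,\dbar\mathcal W\,dA
=\frac1N\int k\,\dbar(\theta J_1)\,e^{-N\mathcal W}dA .
\]
As $|\dbar(\theta J_1)|\le MJ$, its contribution is at most
$MN^{-1}\int_{|t|<\delta}|qE|\,\omega\,dA$. The Cauchy--Schwarz inequality and
\eqref{tails} finish the proof.
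\end{proof}

We recall H\"ormander's theorem \cite[Theorem~4.4.2]{Ho90} in one variable. If
$\varphi$ is subharmonic in $\C$ and $\int|\phi|^2e^{-\varphi}dA<\infty$, then
$\dbar u=\phi$ has a solution with
\begin{equation}\label{horm}
\int_\C|u|^2e^{-\varphi}(1+|z|^2)^{-2}dA\le\int_\C|\phi|^2e^{-\varphi}dA .
\end{equation}

\begin{lemma}\label{lem:poly}
There is a monic polynomial $p$ of degree $n$ with
$\|p-\chi E\|\le Me^{-cN}\sqrt\kappa$.
\end{lemma}

\begin{proof}
Take $\phi=E\,\dbar\chi$ and $\varphi=-2(n-1)U^{\nu_0}-N\lD$, and put
$\widetilde\omega=e^{-\varphi}(1+|z|^2)^{-2}$. Since
$e^{2U^{\nu_0}}\asymp(1+|z|^2)^{-1}$, \eqref{frost} gives
\[
\omega/\widetilde\omega\asymp(1+|z|^2)^{r_0}e^{-N\UU},
\]
with constants independent of $N$. This ratio is bounded below on $\Omega$,
which contains the support of $\phi$. It is bounded above on $\C$, because
$\UU\ge0$ and $\UU\sim2Q_0\log|z|$ at infinity. So \eqref{horm} yields
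$\|u\|\le M\|E\,\dbar\chi\|$, and \eqref{tails} applies. Near infinity $u$ is
holomorphic and square integrable against $|z|^{-2n-2}$, whence
$u=\bO(z^{n-1})$. The entire function $p=\chi E-u$ is therefore a monic
polynomial of degree $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
By Lemma~\ref{lem:poly}, Lemma~\ref{lem:repr} remains true with $p$ in place of
$\chi E$. Taking $q=P$ gives
\[
h_{n,N}=\langle P,p\rangle=\kappa\big(1+\bO(e^{-cN})\big)
+\bO\big(N^{-1}\sqrt{\kappa\,h_{n,N}}\big),
\]
which implies \eqref{kappa}.
\end{proof}

\begin{proposition}\label{prop:ext}
Formula \eqref{main} holds uniformly on compact subsets of
$\overline\C\setminus\Omega$.
\end{proposition}

\begin{proof}
Now take $q=p-P$, for which $q_n=0$. We get
$\|p-P\|^2=\langle p-P,p\rangle\le MN^{-1}\sqrt\kappa\,\|p-P\|$, and so
$\|P-\chi E\|^2\le MN^{-2}\kappa$. On the band $0<t<N^{-1/2}$ we have $\chi=1$
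and $|E|^2\omega\ge c\kappa\sqrt N$. Hence some level curve of $t$ in this band
satisfies
\[
\oint|P/E-1|^2\,|dz|\le MN^{-2}.
\]
The function $P/E-1$ is holomorphic outside this curve and vanishes at
infinity, so Cauchy's formula gives the claim.
\end{proof}

\subsection{Inside the droplet, and proof of Theorem \ref{thm:main}}
\label{sec:cont}

Put $y=P/E$. Fix a compact set in $\overline\C\setminus\Gamma_0$. It suffices
to show that every sequence $N\to\infty$ has a subsequence along which $N(y-1)$
is bounded on that set. Normalise \eqref{ode} so that the largest coefficient
of $A,B,C$ has modulus $1$. Passing to a subsequence, we may assume that
$A,B,C$ converge to polynomials that are not all zero.

\medskip\noindent\emph{Step 1: the equation for $y$.}
Substituting $P=Ey$ in \eqref{ode} gives
\begin{equation}\label{yeq}
Ay''+N(B+2A\lambda)\,y'+N^2Ky=0,
\end{equation}
where
\[
\lambda=\frac{E'}{NE}
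=g'+\frac1N\Big(r_0\frac{F_0'}{F_0}+\frac{F_0''}{2F_0'}\Big),\qquad
K=A\Big(\lambda^2+\frac{\lambda'}N\Big)+B\lambda+C .
\]
Fix a closed disc outside $\Omega$. By Proposition~\ref{prop:ext} and Cauchy's
estimates, $y-1$, $y'$ and $y''$ are $\bO(N^{-1})$ on this disc. So
\eqref{yeq} shows that $K=\bO(N^{-2})$ there.

By \eqref{gprime}, the functions $z$, $g'$ and $F_0$ are rational in
$\zeta=F_0(z)$, and so are their $z$-derivatives. Since $A,B,C$ have bounded
degree, $K$ belongs to a finite dimensional space of rational functions of
$\zeta$ that does not depend on $N$. The maximum modulus over our disc is a
norm on this space, and all norms on it are equivalent. Hence
\begin{equation}\label{Ksmall}
K=\bO(N^{-2})\quad\text{locally uniformly in $\zeta$, outside a fixed finite set.}
\end{equation}

We use this on both sheets, at $\zeta=F_0(z)$ and at $\tau(\zeta)$. The passage
from $\zeta$ to $\tau(\zeta)$ fixes $z$ and turns $g'$ into $g'+\sqrt{R_0}$.
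So there is a finite set $\Sigma$, containing the zeros and poles of $R_0$,
such that
\[
AX^2+BX+C=\bO(N^{-1})\qquad\text{for }X=g'\text{ and for }X=g'+\sqrt{R_0},
\]
locally uniformly in $\C\setminus(\Gamma_0\cup\Sigma)$. Subtracting, and
dividing by $\sqrt{R_0}$, we find
\[
B+2Ag'=-A\sqrt{R_0}+\bO(N^{-1}).
\]
If $A$ tended to zero, these relations would force $B$ and then $C$ to tend to
zero. So $\lim A\not\equiv0$, and we add its zeros to $\Sigma$. Dividing
\eqref{yeq} by $A$ and using \eqref{Ksmall}, we arrive at
\begin{equation}\label{final}
y''=\big(N\sqrt{R_0}+\bO(1)\big)\,y'+\bO(1)\,y,
\end{equation}
locally uniformly in $\C\setminus(\Gamma_0\cup\Sigma)$.

\medskip\noindent\emph{Step 2: Gronwall's inequality.}
Let $z\in\Omega\setminus(\Gamma_0\cup\Sigma)$, let $\gamma$ be the path of
Lemma~\ref{lem:paths}, and put $Y(s)=|y'(\gamma(s))|$. At the starting point,
$y-1$ and $Y$ are $\bO(N^{-1})$ by Proposition~\ref{prop:ext}. Along the path,
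$\Re(\sqrt{R_0}\,\gamma')\le-c$. So, as long as $|y|\le2$, equation
\eqref{final} gives
\[
Y'(s)\le-\tfrac12cN\,Y(s)+M\quad\text{a.e.},\qquad\text{whence}\qquad
Y(s)\le Y(0)+\frac{2M}{cN}=\bO(N^{-1}).
\]
Integrating, we get $y=1+\bO(N^{-1})$ on this part of the path. For large $N$
the bound $|y|\le2$ therefore never fails, and the estimate holds up to the
endpoint $z$. The same argument applies, with uniform constants, to all small
translates of $\gamma$. So the estimate holds uniformly near $z$.

Together with Proposition~\ref{prop:ext}, this gives $y=1+\bO(N^{-1})$ locally
uniformly in $\overline\C\setminus(\Gamma_0\cup\Sigma)$. Since $y$ is
holomorphic in $\overline\C\setminus\Gamma_0$, the maximum principle on small
circles extends the estimate to the points of $\Sigma\setminus\Gamma_0$. This
proves Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:zeros}}

Since $E$ has no zeros, \eqref{main} shows that any neighbourhood of $\Gamma_0$
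contains all zeros of $P$ once $N$ is large. It also shows that
$n^{-1}\log|P|\to-U^{\mu_0}$ in $\C\setminus\Gamma_0$. Any weak limit of the
normalised zero counting measures is thus supported on $\Gamma_0$ and has
potential $U^{\mu_0}$ almost everywhere. Taking Laplacians, we see that it
equals $\mu_0$. \qed

\end{document}
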